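\documentclass[10pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\capa}{cap}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The circle theorem for Gauss--Tur\'an quadrature with general measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

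\begin{document}

\begin{abstract}
We determine the asymptotic behavior of the coefficients of Gauss--Tur\'an quadrature without any smoothness assumption on the measure. Near a point where the measure has a positive finite derivative, the nodes become equally spaced and the rescaled coefficients converge to explicit constants. This condition on the measure is also necessary. For compactly supported measures we identify the spacing almost everywhere on the absolutely continuous part. As a consequence, the Davis--Rabinowitz circle theorem holds almost everywhere for Gauss--Tur\'an rules of every multiplicity and every measure on $[-1,1]$ with almost everywhere positive density. No Szeg\H o condition is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a positive measure on $\bbR$ with finite moments, supported on an infinite set. Fix an integer $s\ge1$ and put $p=2s+2$. Among real monic polynomials of degree $n$, exactly one minimizes $\int P^p\,d\mu$. This polynomial $P_n$, called $s$-orthogonal, is characterized by
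\begin{equation}\label{orth}
\int P_n^{p-1}Q\,d\mu=0,\qquad \deg Q<n.
\end{equation}
Its zeros are real and simple, and they lie in the convex hull of $\supp\mu$. Tur\'an \cite{Turan50} observed that they are the nodes of a quadrature rule of maximal degree of exactness: there are unique real numbers $\lambda_{k,n}(x)$ such that
\begin{equation}\label{rule}
\int f\,d\mu=\sum_{x:\,P_n(x)=0}\ \sum_{k=0}^{2s}\lambda_{k,n}(x)f^{(k)}(x),\qquad \deg f\le pn-1.
\end{equation}
This is the Gauss--Tur\'an rule; see \cite{Milovanovic,ShiBook} for surveys. The value $s=0$ would give the Gauss rule.

For the Gauss rule with a Jacobi weight $w$, Davis and Rabinowitz \cite{DR} showed that the points $(x,\,n\lambda_{0,n}(x)/(\pi w(x)))$ approach the upper unit semicircle. They called this the circle theorem. Gautschi \cite{Gautschi} treated essentially all weights of the Szeg\H o class, as well as Radau and Lobatto rules and some Kronrod rules.

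The question of how the coefficients behave for $s\ge1$ goes back to Tur\'an \cite[Problem 26]{Turan80}. He posed it for the Chebyshev weight, where the nodes are explicit, and that case is solved \cite{MR,Shi95}. For other weights the relations \eqref{orth} are nonlinear, and neither a three-term recurrence nor a Christoffel--Darboux formula is available. Estimates of the order of magnitude of the coefficients can be found in \cite{ShiBook}. Peherstorfer \cite{Peherstorfer} obtained asymptotics for a class of smooth weights on $[-1,1]$, for which $P_n$ has a uniform asymptotic representation \cite{KP}. To our knowledge, the problem has remained open for weights which are only continuous or integrable, for general singular parts, and for general supports. We solve it here in all these cases, in the bulk and to leading order.

Our standing assumption is the following.

\begin{hypothesis}\label{hyp}
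The measure $\mu$ has finite moments and infinite support, and polynomials are dense in $L^p((1+t^2)^{p-1}d\mu(t))$.
\end{hypothesis}

For $p=2$ this would be M.~Riesz's criterion for determinacy of the moment problem. The density holds whenever $\int e^{\e|t|}d\mu(t)<\infty$ for some $\e>0$. Thus all compactly supported measures with infinite support are included, and so are the Hermite and Laguerre weights.

We write $\mu'(\xi)=w$ if both $\mu([\xi,\xi+r])/r$ and $\mu([\xi-r,\xi])/r$ tend to $w$ as $r\downarrow0$. Given $\xi\in\bbR$, we label the nodes of the $n$-th rule so that
\[
\dots<x_{-2}^{(n)}<x_{-1}^{(n)}<\xi\le x_0^{(n)}<x_1^{(n)}<\dots,
\]
and we put $d_n(\xi)=x_0^{(n)}-x_{-1}^{(n)}$. The constants $c_0,\dots,c_{2s}$ are defined by
\begin{equation}\label{ck}
\sum_{k=0}^{2s}c_k\zeta^k=\prod_{q=1}^s\Big(1+\frac{\zeta^2}{4\pi^2q^2}\Big).
\end{equation}

\begin{theorem}\label{thmlocal}
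Assume Hypothesis~\ref{hyp}, and let $\xi\in\bbR$ and $0<w<\infty$. The following are equivalent:
\begin{enumerate}[(i)]
\item $\mu'(\xi)=w$.
\item For each $j\in\bbZ$, the node $x_j^{(n)}$ exists for large $n$ and tends to $\xi$, and
\begin{equation}\label{clock}
\lim_{n\to\infty}\frac{x_{j+1}^{(n)}-x_j^{(n)}}{d_n(\xi)}=1,\qquad
\lim_{n\to\infty}\frac{\lambda_{0,n}(x_j^{(n)})}{d_n(\xi)}=w.
\end{equation}
\end{enumerate}
If these conditions hold, then
\begin{equation}\label{locallaw}
\lim_{n\to\infty}\frac{\lambda_{k,n}(x_j^{(n)})}{d_n(\xi)^{k+1}}=c_k\,\mu'(\xi),\qquad j\in\bbZ,\quad 0\le k\le 2s.
\end{equation}
\end{theorem}

\begin{remark}
\begin{enumerate}[(a)]
\item The absolutely continuous part of $\mu$ is carried by
\[
\Sigma(\mu)=\{\xi\in\bbR \mid \mu'(\xi)\text{ exists and }0<\mu'(\xi)<\infty\},
\]
and the theorem applies at every point of this set.
\item For odd $k$ we have $c_k=0$, so \eqref{locallaw} says that $\lambda_{k,n}=o(d_n^{k+1})$. We do not study lower order terms, or the nodes next to an edge of the support.
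\item For the Gauss rule, the implication (i)$\implies$(ii) follows from the local universality theorem of Eichinger, Luki\'c and Simanek \cite{ELS}. Necessary and sufficient conditions for universality of Christoffel--Darboux kernels are given in \cite{ELW}. Those proofs rest on de Branges' inverse theorem for canonical systems, which has no known counterpart for \eqref{orth}.
\end{enumerate}
\end{remark}

The spacing $d_n(\xi)$ depends on the whole measure. The next theorem computes it from the macroscopic distribution of the nodes, that is, from the limit points of
\[
\nu_n=\frac1n\sum_{x:\,P_n(x)=0}\delta_x .
\]

\begin{theorem}\label{thmscale}
Let $\mu$ have infinite compact support, and let $\cN$ be a sequence of integers along which $\nu_n$ converges weakly to a measure $\nu$. Then for Lebesgue-a.e.\ $\xi\in\Sigma(\mu)$ we have $0<\nu'(\xi)<\infty$ and
\[
\lim_{n\in\cN}n\,d_n(\xi)=\frac1{\nu'(\xi)}.
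\]
\end{theorem}

A measure with compact support $K$ is regular in the sense of Stahl and Totik \cite{ST} if the $n$-th root of the $L^2(\mu)$ norm of its $n$-th monic orthogonal polynomial tends to the logarithmic capacity $\capa K$. By the Erd\H os--Tur\'an criterion \cite[Theorem 4.1.1]{ST}, a measure on $[-1,1]$ with $\mu'>0$ a.e.\ is regular. We denote the equilibrium measure of $K$ by $\omega_K$.

\begin{corollary}[Circle theorem]\label{corcircle}
Let $\mu$ be regular, with support $K$ of positive capacity. For Lebesgue-a.e.\ $\xi\in\Sigma(\mu)$,
\begin{equation}\label{circle}
\lim_{n\to\infty}n^{k+1}\lambda_{k,n}(x_j^{(n)})=\frac{c_k\,\mu'(\xi)}{\omega_K'(\xi)^{k+1}},\qquad j\in\bbZ,\quad 0\le k\le 2s.
\end{equation}
In particular, if $\mu$ is a measure on $[-1,1]$ with $\mu'>0$ a.e., then for a.e.\ $\xi\in[-1,1]$,
\[
\lim_{n\to\infty}\frac{n\,\lambda_{0,n}(x_j^{(n)})}{\pi\mu'(\xi)}=\sqrt{1-\xi^2},\qquad j\in\bbZ.
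\]
\end{corollary}

Where the density is continuous, there is no exceptional set and the convergence is uniform.

\begin{theorem}\label{thmuniform}
Assume Hypothesis~\ref{hyp}. Suppose that on an open interval $I$ the measure $\mu$ is absolutely continuous with a continuous positive density. Then for fixed $j$ and $k$, the limits \eqref{clock}, with $w=\mu'(\xi)$, and \eqref{locallaw} hold uniformly for $\xi$ in compact subsets of $I$. If $\mu$ is also compactly supported and regular, the same is true of \eqref{circle}.
\end{theorem}

Taking $\xi$ to be a node and $j=0$, we obtain asymptotics simultaneously for all nodes in a compact subset of $I$.

The proofs are based on the fact that $P_n$ is the quotient of the Cauchy transforms of $P_n^p\,d\mu$ and $P_n^{p-1}d\mu$. In Section~\ref{secCauchy} this gives a bound on the first transform wherever the logarithmic derivative of $P_n$ is large. The bound selects a scale at which one can pass to a limit. The limit is an entire function with the same quotient structure over Lebesgue measure, and Section~\ref{secLiouville} shows that such a function is a sine. Section~\ref{secLocal} carries out the rescaling and computes the coefficients as residues. The converse is proved in Section~\ref{secConverse}. In Section~\ref{secScale} we follow the growth of $|P_n|$ along a vertical line from the microscopic to the macroscopic scale, which gives Theorem~\ref{thmscale}.

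\section{Cauchy transforms and an a priori bound}\label{secCauchy}

In this section $P$ is a nonzero real multiple of $P_n$. For $z\in\bbC\setminus\bbR$ let
\begin{equation}\label{transforms}
m(z)=\int\frac{d\mu(t)}{t-z},\qquad
T(z)=\int\frac{P(t)^{p-1}}{t-z}\,d\mu(t),\qquad
S(z)=\int\frac{P(t)^{p}}{t-z}\,d\mu(t).
\end{equation}
Since $p$ is even, both $m$ and $S$ are Herglotz functions: they map the upper half-plane $\bbC_+$ to itself. The coefficients of the rule are encoded in the rational function
\begin{equation}\label{defR}
R(z)=\sum_{x:\,P(x)=0}\ \sum_{k=0}^{2s}\lambda_{k,n}(x)\,\partial_x^k\frac1{x-z}.
\end{equation}

\begin{lemma}\label{lemidentities}
We have $S=PT$ and $R=m-S/P^p$.
\end{lemma}

\begin{proof}
The first identity is \eqref{orth} with $Q(t)=(P(t)-P(z))/(t-z)$. For the second, apply \eqref{rule} to
\[
f(t)=\frac{1-P(t)^p/P(z)^p}{t-z},
\]
a polynomial of degree $pn-1$. At each node, its derivatives of order at most $2s$ agree with those of $1/(t-z)$.
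\end{proof}

\begin{lemma}\label{lemapriori}
Let $z=x+iy\in\bbC_+$. If $y|P'(z)/P(z)|\ge2$, then
\[
|S(z)|\le|P(z)|^p\,\Im m(z).
\]
\end{lemma}

\begin{proof}
Differentiating under the integral gives $y|S'(z)|\le\Im S(z)\le|S(z)|$. Since $T'/T=S'/S-P'/P$, the assumption implies $y|T'(z)/T(z)|\ge1$. By H\"older's inequality,
\[
|T(z)|\le y|T'(z)|\le\int|P(t)|^{p-1}\frac{y\,d\mu(t)}{|t-z|^2}\le|S(z)|^{1-1/p}(\Im m(z))^{1/p}.
\]
Multiply by $|P(z)|$ and use $S=PT$.
\end{proof}

Compactness of the polynomials themselves comes from a classical estimate of Laguerre--P\'olya type.

\begin{lemma}\label{lemgrowth}
If a polynomial $F$ has only real zeros, $|F(i)|=1$ and $|F'(i)|\le M$, then
\[
\log|F(z)|\le M|z-i|+\tfrac12M|z-i|^2,\qquad z\in\bbC.
\]
\end{lemma}

\begin{proof}
The zeros $t_l$ obey $\sum|i-t_l|^{-2}=-\Im(F'(i)/F(i))\le M$. Apply the inequality $\log|1+u|\le\Re u+|u|^2/2$ to $u=(z-i)/(i-t_l)$ and sum over $l$.
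\end{proof}

The density assumption in Hypothesis~\ref{hyp} is used only in the next lemma.

\begin{lemma}\label{lemaccumulate}
Assume Hypothesis~\ref{hyp}, and suppose that $\supp\mu$ has an accumulation point in $\bbR$. Then $|P_n'/P_n|\to\infty$ locally uniformly on $\bbC_+$.
\end{lemma}

\begin{proof}
Otherwise $P_n'(z_n)/P_n(z_n)$ is bounded along a subsequence, for some $z_n\to z_0\in\bbC_+$. By Lemma~\ref{lemgrowth} and an affine change of variable, we may assume that $F_n=P_n/|P_n(z_n)|$ converges locally uniformly to an entire function $F$ with $|F(z_0)|=1$.

Let $L_n$ be the real polynomial of degree at most one with $L_n(z_n)=F_n(z_n)$. Its coefficients are bounded in $n$. The function $(F_n(t)-L_n(t))/|t-z_n|^2$ is a polynomial of degree $n-2$, so by \eqref{orth},
\[
\int\frac{F_n^p\,d\mu}{|t-z_n|^2}=\int\frac{F_n^{p-1}L_n\,d\mu}{|t-z_n|^2}.
\]
By H\"older's inequality, the left side is at most $\int L_n^p|t-z_n|^{-2}d\mu$, which is bounded in $n$.

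Let $f$ be continuous with compact support and let $Q$ be a polynomial. For $n>\deg Q$, \eqref{orth} and H\"older's inequality now give
\[
\Big|\int F_n^{p-1}f\,d\mu\Big|=\Big|\int F_n^{p-1}(f-Q)\,d\mu\Big|\le C\Big(\int|f-Q|^p(1+t^2)^{p-1}d\mu\Big)^{1/p},
\]
with $C$ independent of $n$ and $Q$. By density, $\int F^{p-1}f\,d\mu=0$. Hence $F$ vanishes on $\supp\mu$, and so identically. This is a contradiction.
\end{proof}

\section{A Liouville theorem}\label{secLiouville}

For a real measure $\sigma$ with $\int(1+t^2)^{-1}d|\sigma|<\infty$, we write
\[
\cC[\sigma](z)=\int\Big(\frac1{t-z}-\frac t{1+t^2}\Big)d\sigma(t)=\int\Big(z+\frac{1+z^2}{t-z}\Big)\frac{d\sigma(t)}{1+t^2}.
\]
Note that $\Re\cC[\sigma](i)=0$, and that $\cC[dt]=i\pi$ on $\bbC_+$.

Let $\cH^q$ be the Hardy space of the disk, moved to $\bbC_+$ by composition with the Cayley transform. Its boundary values lie in $L^q(dt/(1+t^2))$. We use the following standard facts \cite[Chapters II and III]{Garnett}:
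\begin{itemize}
\item a function in $\cH^1$ is the Poisson integral of its boundary values, so it is constant if these are real;
\item an outer function with boundary values in $L^q(dt/(1+t^2))$ belongs to $\cH^q$;
\item Herglotz functions are outer;
\item if $1<q<\infty$ and $f\in L^q(dt/(1+t^2))$ is real, then $\cC[f\,dt]\in\cH^q$, and its imaginary part has boundary values $\pi f$ (M.~Riesz).
\end{itemize}

The proof below compares two solutions, using that $F^{p-1}-G^{p-1}$ has the sign of $F-G$. In finite dimensions this observation underlies the interlacing theorems of Pinkus and Ziegler \cite{PZ}.

\begin{theorem}\label{thmLiouville}
Let $F$ be a nonconstant entire function, real on $\bbR$, with $\int F(t)^p(1+t^2)^{-1}dt<\infty$. Suppose that for some $\beta\in\bbR$, the function
\[
S=FT,\qquad\text{where } T=\beta+\cC[F^{p-1}dt],
\]
is a Herglotz function. Then $F(z)=A\sin\tau(z-a)$ with $A\in\bbR\setminus\{0\}$, $a\in\bbR$ and $\tau>0$. Moreover, on $\bbC_+$ the function $S$ is a polynomial in $e^{2i\tau z}$.
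\end{theorem}

\begin{proof}
Let $p'=p/(p-1)$. Then $T\in\cH^{p'}$, so $F=S/T$ is of bounded type in $\bbC_+$, and it has no zeros there. Since $F$ is entire, $\log|F(\cdot+iy)|\to\log|F|$ in $L^1_{\mathrm{loc}}(\bbR)$ as $y\downarrow0$. The singular measure in the canonical factorization of $F$ is therefore concentrated at $\infty$. In other words, $e^{i\tau z}F$ is outer for some $\tau\in\bbR$. As $S$ is outer, so is $e^{-i\tau z}T=S/(e^{i\tau z}F)$. Thus
\begin{equation}\label{Hardy}
e^{i\tau z}F\in\cH^p,\qquad e^{-i\tau z}T\in\cH^{p'}.
\end{equation}
If $\tau\le0$, then $F\in\cH^p$, which is impossible because $F$ is real on $\bbR$ and nonconstant. So $\tau>0$.

Since $\cos(i\tau)=\cosh\tau$ and $\sin(i\tau)=i\sinh\tau$, there is a real linear combination $G$ of $\cos\tau z$ and $\sin\tau z$ with
\[
G(i)=F(i).
\]
As $p-1$ is odd, $G(z)^{p-1}=\sum_l g_le^{il\tau z}$ is a finite sum over odd $l$, with $g_{-l}=\overline{g_l}$. Put
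\[
V(z)=2\pi i\sum_{l>0}g_le^{il\tau z}.
\]
Then $\Im V=\pi G^{p-1}$ on $\bbR$, and both $e^{i\tau z}G$ and $e^{-i\tau z}V$ are bounded on $\bbC_+$. By \eqref{Hardy} and H\"older's inequality,
\[
H=(F-G)(T-V)\in\cH^1 .
\]
Since $H(i)=0$, the Poisson formula gives
\[
0=\Im H(i)=\int(F-G)(F^{p-1}-G^{p-1})\frac{dt}{1+t^2}.
\]
The integrand is nonnegative and vanishes only where $F=G$. Hence $F=G$.

Now $T-V\in\cH^{p'}$ has real boundary values, so it is constant. The constant is zero, because $e^{-i\tau z}(T-V)\in\cH^{p'}$ while $e^{-i\tau z}\notin\cH^{p'}$. Therefore $S=GV$, which is a polynomial in $e^{2i\tau z}$.
\end{proof}

\section{The local law from differentiability: rescaling and residues}\label{secLocal}

We assume Hypothesis~\ref{hyp}. To treat pointwise and uniform statements together, we allow the base point to move. Call a sequence $\xi_n\to\xi$ \emph{admissible with density} $w\in(0,\infty)$ if for every $\e>0$ there is $r_0>0$ such that, for all large $n$,
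\[
|\mu([\xi_n,\xi_n+r])-wr|+|\mu([\xi_n-r,\xi_n])-wr|\le\e r,\qquad 0<r\le r_0 .
\]
The constant sequence $\xi_n=\xi$ is admissible if $\mu'(\xi)=w$. In the setting of Theorem~\ref{thmuniform}, every sequence converging to $\xi\in I$ is admissible with $w=\mu'(\xi)$.

Fix an admissible sequence. The function $y\mapsto y|P_n'/P_n|(\xi_n+iy)$ is continuous on $(0,\infty)$. It tends to $0$ or $1$ as $y\downarrow0$, and to $n$ as $y\to\infty$. For $n\ge3$, let $h_n$ be the smallest $y$ at which it equals $2$. By Lemma~\ref{lemaccumulate}, $h_n\to0$. Define
\[
F_n(z)=\frac{P_n(\xi_n+h_nz)}{|P_n(\xi_n+ih_n)|},\qquad
\mu_n(B)=\frac{\mu(\xi_n+h_nB)}{wh_n}.
\]
By admissibility, $\mu_n$ converges vaguely to Lebesgue measure. Since $\mu$ is finite, we also have $\mu_n([-r,r])\le Cr$ for all $r>0$ and large $n$. Hence
\begin{equation}\label{tight}
\int_{|t|>r}\frac{d\mu_n}{1+t^2}\le\frac Cr .
\end{equation}
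Here and below, constants are independent of $n$.

Let $m_n,T_n,S_n,R_n$ be the functions \eqref{transforms}, \eqref{defR} formed from $F_n$ and $\mu_n$. The results of Section~\ref{secCauchy} apply to them, because $F_n$ is a multiple of the $s$-orthogonal polynomial of $\mu_n$. Labeling the nodes from $\xi_n$, the rule for $\mu_n$ has nodes and coefficients
\begin{equation}\label{rescaledrule}
t_{j,n}=\frac{x_j^{(n)}-\xi_n}{h_n},\qquad
\ell_{k,j,n}=\frac{\lambda_{k,n}(x_j^{(n)})}{wh_n^{k+1}}.
\end{equation}

The real part of $m_n$ need not be bounded. As in \cite[Lemma 5.1]{ELS}, we subtract $b_n=\Re m_n(i)$. By \eqref{tight},
\begin{equation}\label{mlimit}
m_n-b_n=\cC[\mu_n]\to i\pi\qquad\text{locally uniformly on }\bbC_+ .
\end{equation}
By construction, $|F_n(i)|=1$ and $|F_n'(i)|=2$. Lemmas~\ref{lemgrowth} and~\ref{lemapriori} therefore give
\begin{gather}
\log|F_n(z)|\le C(1+|z|^2),\label{growth}\\
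\int\frac{F_n^p\,d\mu_n}{1+t^2}\le|S_n(i)|=|T_n(i)|\le\Im m_n(i)\le C.\label{bound}
\end{gather}

\begin{proposition}\label{proplimit}
Every subsequence has a further subsequence along which
\[
F_n(z)\to F(z)=A\sin\tau(z-a)\ \text{ on }\bbC,\qquad S_n\to S\ \text{ on }\bbC_+,
\]
locally uniformly. Here $A\in\bbR\setminus\{0\}$, $a\in\bbR$, $\tau>0$, and $S$ is a Herglotz function which is a polynomial in $e^{2i\tau z}$.
\end{proposition}

\begin{proof}
By \eqref{growth}, \eqref{bound} and Montel's theorem, we may assume that $F_n\to F$, $S_n\to S$ and $\Re T_n(i)\to\beta$. The function $F$ is nonconstant, since $|F'(i)|=2$. By Fatou's lemma,
\[
0<\int\frac{F^p\,dt}{1+t^2}\le\Im S(i)<\infty ,
\]
so $S$ is a Herglotz function. By H\"older's inequality, \eqref{tight} and \eqref{bound},
\[
\int_{|t|>r}\frac{|F_n|^{p-1}d\mu_n}{1+t^2}\le Cr^{-1/p}.
\]
It follows that $T_n=\Re T_n(i)+\cC[F_n^{p-1}d\mu_n]$ converges on $\bbC_+$ to $T=\beta+\cC[F^{p-1}dt]$. The identity $S_n=F_nT_n$ passes to the limit, and Theorem~\ref{thmLiouville} applies.
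\end{proof}

\begin{proposition}\label{proplocal}
For an admissible sequence with density $w$, label the nodes from $\xi_n$ and put $d_n=d_n(\xi_n)$. For each $j\in\bbZ$, the node $x_j^{(n)}$ exists for large $n$ and tends to $\xi$, and
\[
\frac{x_{j+1}^{(n)}-x_j^{(n)}}{d_n}\to1,\qquad
\frac{\lambda_{k,n}(x_j^{(n)})}{d_n^{k+1}}\to c_kw,\quad 0\le k\le2s .
\]
\end{proposition}

\begin{proof}
It suffices to prove this along a further subsequence of any given subsequence. So we may assume the convergence in Proposition~\ref{proplimit}. Put $d=\pi/\tau$. The zeros of $F$ are simple and equally spaced. By Hurwitz's theorem, after one more passage to a subsequence,
\[
t_{j,n}\to t_j=t_0+jd\qquad\text{for every }j\in\bbZ,
\]
where the $t_j$ are the zeros of $F$. This proves the assertions about the nodes, and also
\begin{equation}\label{dh}
d_n/h_n\to\pi/\tau .
\end{equation}

By Lemma~\ref{lemidentities}, the real polynomials $U_n=F_n^p(R_n-b_n)$ satisfy
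\[
U_n=F_n^p\,\cC[\mu_n]-\Re S_n(i)-\cC[F_n^pd\mu_n]\qquad\text{on }\bbC\setminus\bbR.
\]
So \eqref{growth} and \eqref{bound} give $|U_n(z)|\le C_r/|\Im z|$ for $|z|\le r$. On the circle $|z|=r$ we have $|z^2-r^2|=2r|\Im z|$. Applying the maximum principle to $(z^2-r^2)U_n$, we see that the $U_n$ are locally bounded on $\bbC$. They converge on $\bbC_+$, and hence on $\bbC$.

Consequently $R_n-b_n$ converges, locally uniformly away from the points $t_j$, to a meromorphic function $R$ with $R(\bar z)=\overline{R(z)}$. By \eqref{mlimit}, $R=i\pi-S/F^p$ on $\bbC_+$. In view of the form of $S$ and $F$, the function $R$ is $d$-periodic and
\begin{equation}\label{Rasym}
R(x\pm iy)=\pm i\pi+O(e^{-p\tau y}),\qquad y\to+\infty,
\end{equation}
uniformly in $x$.

Fix $j$, and let $\Gamma$ be the positively oriented boundary of the rectangle $|\Re z-t_j|\le d/2$, $|\Im z|\le y$. For large $n$ and every entire $f$, \eqref{defR} and Cauchy's formula give
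\[
\sum_{k=0}^{2s}\ell_{k,j,n}f^{(k)}(t_{j,n})=-\frac1{2\pi i}\oint_\Gamma(R_n-b_n)f\,dz .
\]
The choices $f(z)=(z-t_{j,n})^k$ show that $\ell_{k,j,n}$ has a limit $\ell_k$. Next take $f(z)=e^{2iq\tau(z-t_j)}$, with $q\in\bbZ$ and $|q|\le s$. Letting $n\to\infty$,
\[
\sum_{k=0}^{2s}\ell_k\Big(\frac{2\pi iq}d\Big)^k=-\frac1{2\pi i}\oint_\Gamma R(z)e^{2iq\tau(z-t_j)}dz .
\]
The vertical sides cancel by periodicity. By \eqref{Rasym}, the horizontal sides contribute $d\,\delta_{q,0}+O(e^{(2s-p)\tau y})$. Since $2s<p$, the error disappears as $y\to\infty$.

We have found the values of the polynomial $\sum\ell_k\zeta^k$ at $2s+1$ points. By \eqref{ck}, they agree with those of $d\sum c_k(d\zeta)^k$. Thus $\ell_k=c_kd^{k+1}$, and the result follows from \eqref{rescaledrule} and \eqref{dh}.
\end{proof}

\section{Differentiability from the local law}\label{secConverse}

The converse uses two classical separation properties: the Chebyshev--Markov--Stieltjes inequalities and interlacing (compare \cite{ShiBook,PZ}). We include their proofs in the form needed here.

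\begin{lemma}\label{lemCMS}
Let $y_1<\dots<y_n$ be the zeros of $P_n$. For $a<b$,
\[
\sum_{a<l<b}\lambda_{0,n}(y_l)\le\mu((y_a,y_b)),\qquad
\mu([y_a,y_b])\le\sum_{a\le l\le b}\lambda_{0,n}(y_l).
\]
\end{lemma}

\begin{proof}
Fix $j<n$. By Hermite interpolation, there is a polynomial $Q$ of degree at most $pn-2$ with the following properties. It equals $1$ at $y_l$ for $l\le j$ and $0$ at $y_l$ for $l>j$. Its derivative vanishes to order at least $p-2$ at $y_j$, and to order at least $p-1$ at the other nodes.

By Rolle's theorem, $Q'$ also vanishes in each $(y_l,y_{l+1})$ with $l\ne j$. This accounts for $pn-3$ zeros, so there are no others and the stated orders are exact. Thus $Q$ decreases on $[y_j,y_{j+1}]$, and $Q'$ changes sign at each of its zeros except $y_j$. Every node other than $y_j$ is then a local minimum of $Q$, and $Q\ge1_{(-\infty,y_j]}$ on $\bbR$. By \eqref{rule},
\[
\mu((-\infty,y_j])\le\sum_{l\le j}\lambda_{0,n}(y_l).
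\]
This also holds for $j=n$, since $\sum_l\lambda_{0,n}(y_l)=\mu(\bbR)$. By reflection, $\mu([y_j,\infty))\le\sum_{l\ge j}\lambda_{0,n}(y_l)$. Adding one inequality of each kind and subtracting the total mass gives both claims.
\end{proof}

\begin{lemma}\label{leminterlace}
The numbers of zeros of $P_n$ and $P_{n+1}$ in any interval differ by at most one.
\end{lemma}

\begin{proof}
Let $c\in\bbR$. On $\bbR$, the polynomial $P_{n+1}-cP_n$ has the same sign as $P_{n+1}^{p-1}-(cP_n)^{p-1}$. The latter is orthogonal to all polynomials of degree less than $n$, so it has at least $n$ sign changes. Hence $P_{n+1}-cP_n$ has no nonreal zeros. This shows that $P_{n+1}/P_n$ takes no real value on $\bbC_+$, so it is a rational Herglotz function. The zeros and poles of such a function interlace.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmlocal}]
If (i) holds, Proposition~\ref{proplocal} with $\xi_n=\xi$ gives (ii) and \eqref{locallaw}.

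Assume (ii) and write $d_n=d_n(\xi)$, so that $d_n\to0$. By Lemma~\ref{leminterlace}, the interval $[\xi,x_2^{(n+1)}]$ contains at least two zeros of $P_n$. Therefore
\[
x_1^{(n)}-x_0^{(n)}\le x_2^{(n+1)}-x_{-1}^{(n+1)},
\]
and \eqref{clock} gives $d_n\le4d_{n+1}$ for all $n\ge n_0$.

Fix $J\ge10$. For $0<r<Jd_{n_0}$, let $n=n(r)$ be the first index after $n_0$ with $Jd_n\le r$. Then $J\le r/d_n\le4J$, and $n(r)\to\infty$ as $r\downarrow0$. Let $b$ be the number of nodes in $[\xi,\xi+r]$. By \eqref{clock}, $|b-r/d_n|\le2$ for small $r$. Since
\[
(x_0^{(n)},x_{b-1}^{(n)})\subset[\xi,\xi+r]\subset[x_{-1}^{(n)},x_b^{(n)}],
\]
Lemma~\ref{lemCMS} and \eqref{clock} give, for small $r$,
\[
|\mu([\xi,\xi+r])-wr|\le5wd_n\le5wr/J .
\]
The interval $[\xi-r,\xi]$ is treated in the same way. As $J$ is arbitrary, (i) follows.
\end{proof}

\section{The size of the spacing and the circle theorem}\label{secScale}

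From now on $\mu$ has compact support. Call a compact set $E$ of positive Lebesgue measure \emph{good} if there are a compact set $E_0\supset E$ and constants $c,r_0>0$ such that
\begin{equation}\label{good}
d\mu\ge c\,1_{E_0}dx,\qquad |E_0\cap[x-r,x+r]|\ge\tfrac32r\quad\text{for }x\in E,\ 0<r\le r_0 .
\end{equation}
By Lebesgue's density theorem and Egorov's theorem, countably many good sets cover almost all of $\Sigma(\mu)$. Fix a good set $E$, and let
\[
g(z)=\int\log|z-x|\,d\omega_E(x)-\log\capa E\ \ge0
\]
be its Green function with pole at infinity. We use Frostman's theorem, that $g=0$ on $E$ outside a polar set, and the Bernstein--Walsh inequality $|Q(z)|\le e^{ng(z)}\max_E|Q|$ for $\deg Q\le n$; see \cite{Ransford}.

\begin{lemma}\label{lemgreen}
For Lebesgue-a.e.\ $\xi\in E$, we have $\int g(x)(x-\xi)^{-2}dx<\infty$.
\end{lemma}

\begin{proof}
At a.e.\ $\xi\in E$, $g(\xi)=0$ and $\omega_E$ has a finite derivative. At such a point $\partial_yg(\xi+iy)$ is bounded for $y>0$, being $\pi$ times the Poisson integral of $\omega_E$. Hence $g(\xi+iy)=O(y)$. On the other hand,
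\[
\frac{g(\xi+iy)}y=\frac1\pi\int\frac{g(x)\,dx}{(x-\xi)^2+y^2}.
\]
Let $y\downarrow0$ and use monotone convergence.
\end{proof}

The next two lemmas bound $F_n$ from below and from above on the whole real line. In both, $\xi_n$ is admissible, and $n$ is large and runs through a subsequence as in Proposition~\ref{proplimit}.

\begin{lemma}\label{lemlower}
For $y\ge2$,
\[
\int\frac{\log^-|F_n(t)|}{t^2+y^2}\,dt\le\frac{C\log y}y,
\]
where $\log^-u=\max(0,-\log u)$.
\end{lemma}

\begin{proof}
If $H$ is analytic on $\bbC_+$ with $\Im H\ge0$, then $|H|^{1/2}\le\sqrt2\,\Re(-iH)^{1/2}$. This gives Kolmogorov's inequality
\[
\frac1\pi\int\frac{|H(t)|^{1/2}}{1+t^2}\,dt\le\sqrt2\,|H(i)|^{1/2}.
\]
Split $F_n^{p-1}d\mu_n$ into its positive and negative parts. By \eqref{bound} and H\"older's inequality, $T_n$ is then a difference of two such functions whose values at $i$ are bounded in $n$. The function $-1/S_n$ is also Herglotz, and $S_n(i)\to S(i)\ne0$. Since $1/F_n=T_n/S_n$, the Cauchy--Schwarz inequality yields
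\[
\int\frac{|F_n(t)|^{-1/4}}{1+t^2}\,dt\le C .
\]
By Jensen's inequality,
\[
\frac y\pi\int\frac{\log^-|F_n|}{t^2+y^2}\,dt\le4\log\Big(1+\frac y\pi\int\frac{|F_n|^{-1/4}}{t^2+y^2}\,dt\Big)\le4\log(1+Cy).\qedhere
\]
\end{proof}

\begin{lemma}\label{lemupper}
For all $t\in\bbR$,
\[
\log|F_n(t)|\le n\,g(\xi_n+h_nt)+C\log(2+|t|).
\]
\end{lemma}

\begin{proof}
We start with a standard estimate. Let $u\ge0$ be continuous and subharmonic on $\bbC$, and suppose that it vanishes on a subset of $[t-r,t+r]$ of measure at least $r$. Then
\begin{equation}\label{decay}
\max_{|z-t|\le r}u\le\theta\max_{|z-t|\le4r}u
\end{equation}
with an absolute constant $\theta\in(0,1)$. To see this, take $t=0$, $r=1$, and $u\le1$ on $|z|\le4$. In the upper half of that disk, the harmonic measure of the zero set is at least an absolute constant $\gamma>0$ at all points of $B=\{|z-i|\le1/2\}$. So $u\le1-\gamma$ on $B$. For $|z|\le1$, the disk of radius $3$ about $z$ contains $B$, and averaging $u$ over it gives $u(z)\le1-\gamma/36$.

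Let $E^n$ and $E_0^n$ be the images of $E$ and $E_0$ under $x\mapsto(x-\xi_n)/h_n$, where $n$ is so large that $h_n\le r_0$. Fix $t\in E^n$ and put $L=2+|t|$. By \eqref{bound} and \eqref{good}, there is $C_1\ge1$ with
\[
\int_{E_0^n\cap[t-1,t+1]}F_n(x)^p\,dx\le C_1L^2 .
\]
Let $l$ be the smallest integer with $\theta^lL^2\le1$, and define $M>1$ by $M^p=2\cdot4^lC_1L^2$. The part of $E_0^n\cap[t-1,t+1]$ where $|F_n|>M$ has measure at most $4^{-l}/2$. By \eqref{good}, the function $u=\log^+(|F_n|/M)$ therefore satisfies \eqref{decay} for $4^{-l}\le r\le1$. Iterating and using \eqref{growth},
\[
u(t)\le\theta^l\max_{|z-t|\le1}u\le C\theta^lL^2\le C .
\]
Since $\log M\le C\log L$, there is an integer $N$, independent of $n$, such that
\begin{equation}\label{polybound}
|F_n(t)|\le(2+|t|)^N,\qquad t\in E^n .
\end{equation}

As $F_n$ converges to a sine, it has $N$ zeros $t_1,\dots,t_N$ in a fixed bounded interval. The polynomial $F_n(z)/\prod_{j=1}^N(z-t_j)$ is bounded on $E^n$, uniformly in $n$. For large $|t|$ this follows from \eqref{polybound}, and for bounded $t$ from \eqref{growth} and the maximum principle. The Bernstein--Walsh inequality for this polynomial gives the claim.
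\end{proof}

\begin{proposition}\label{propscale}
Let $\nu_n\to\nu$ weakly along $\cN$, and let $\xi_n\to\xi$ be admissible. Suppose that $\nu'(\xi)$ exists and is finite, and that for some good set $E$,
\begin{equation}\label{eta}
\eta(\e):=\limsup_{n\to\infty}\frac1\pi\int\frac{g(x)}{(x-\xi_n)^2}\,\frac{\e^2}{(x-\xi_n)^2+\e^2}\,dx\longrightarrow0\qquad\text{as }\e\downarrow0 .
\end{equation}
Then $\nu'(\xi)>0$, and $n\,d_n(\xi_n)\to1/\nu'(\xi)$ along $\cN$.
\end{proposition}

\begin{proof}
Again we may pass to a subsequence as in Proposition~\ref{proplimit}. Since $F_n$ is a polynomial with real zeros,
\begin{equation}\label{Phi}
\Phi_n(y):=\frac{\log|F_n(iy)|}y=\frac1\pi\int\frac{\log|F_n(t)|}{t^2+y^2}\,dt .
\end{equation}
At bounded heights, $\Phi_n$ is determined by the limiting sine:
\begin{equation}\label{micro}
\lim_{y_0\to\infty}\lim_{n}\Phi_n(y_0)=\tau .
\end{equation}
At heights of order $1/h_n$ it is determined by $\nu$. Indeed, for $Y=\e/h_n$,
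\begin{equation}\label{macro}
2\Phi_n(Y)-\Phi_n(Y/2)=\frac2Y\log\frac{|F_n(iY)|}{|F_n(iY/2)|}=nh_nD_n(\e),
\end{equation}
where
\[
D_n(\e)=\frac2\e\int_{\e/2}^\e\int\frac{y\,d\nu_n(x)}{(x-\xi_n)^2+y^2}\,dy .
\]
For fixed $\e$, $D_n(\e)$ converges to the same expression $D(\e)>0$ formed from $\nu$ and $\xi$. By Fatou's theorem on Poisson integrals, $D(\e)\to\pi\nu'(\xi)$ as $\e\downarrow0$.

We now compare the two ranges. For $2\le y_0\le y\le Y$,
\[
0\le\frac1{t^2+y_0^2}-\frac1{t^2+y^2}\le\min\Big\{\frac1{t^2+y_0^2},\ \frac1{t^2}\cdot\frac{Y^2}{t^2+Y^2}\Big\}.
\]
Insert this in \eqref{Phi}, and use Lemmas~\ref{lemlower} and~\ref{lemupper}. The result is
\begin{equation}\label{compare}
-\frac{C\log y_0}{y_0}\le\Phi_n(y_0)-\Phi_n(y)\le\frac{C\log y_0}{y_0}+nh_n\eta_n(\e),
\end{equation}
where $\eta_n(\e)$ is the expression under the $\limsup$ in \eqref{eta}.

First take $\e=1$ and $y_0=2$. The left inequality in \eqref{compare} shows that $\Phi_n(Y)$ is bounded above. Also $\Phi_n(Y/2)\ge0$, because $|F_n(iy)|$ increases with $y$ and $|F_n(i)|=1$. By \eqref{macro}, $nh_n$ is bounded. We may therefore assume that $nh_n\to\kappa\in[0,\infty)$.

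Now let $\e$ be small, and apply \eqref{compare} with $y=Y$ and $y=Y/2$. Letting $n\to\infty$ and then $y_0\to\infty$, we obtain from \eqref{micro} and \eqref{macro} that
\[
|\tau-\kappa D(\e)|\le3\kappa\,\eta(\e).
\]
As $\e\downarrow0$, this becomes $\tau=\pi\kappa\,\nu'(\xi)$. Since $\tau>0$, it follows that $\nu'(\xi)>0$. Finally, \eqref{dh} gives
\[
n\,d_n(\xi_n)\to\pi\kappa/\tau=1/\nu'(\xi).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmscale}]
Almost every $\xi\in\Sigma(\mu)$ is a point where $\nu$ has a finite derivative, and belongs to a good set $E$ for which the integral in Lemma~\ref{lemgreen} is finite at $\xi$. For $\xi_n=\xi$, condition \eqref{eta} then holds by dominated convergence. Apply Proposition~\ref{propscale}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corcircle}]
By Theorems~\ref{thmlocal} and~\ref{thmscale}, it suffices to check the standard fact that $\nu_n\to\omega_K$. Comparing $P_n$ with the Chebyshev polynomial of $K$ gives
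\[
\limsup_{n\to\infty}\|P_n\|_{L^2(\mu)}^{1/n}\le\limsup_{n\to\infty}\|P_n\|_{L^p(\mu)}^{1/n}\le\capa K .
\]
Let $g_K$ be the Green function of $K$. By regularity, the orthonormal polynomials $\varphi_n$ of $\mu$ obey $|\varphi_n(z)|^{1/n}\to e^{g_K(z)}$ outside the convex hull of $K$ \cite[Theorem 3.1.1]{ST}. Expanding $P_n$ in $\varphi_0,\dots,\varphi_n$, we find that every weak limit point $\nu$ of $\nu_n$ satisfies
\[
\int\log|z-x|\,d\nu(x)\le\log\capa K+g_K(z)=\int\log|z-x|\,d\omega_K(x)
\]
there. The difference of the two sides is harmonic outside the convex hull, including at $\infty$, where it vanishes. By the maximum principle it vanishes identically, so $\nu=\omega_K$.

For $K=[-1,1]$ we have $\omega_K'(\xi)=1/(\pi\sqrt{1-\xi^2})$, and $c_0=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmuniform}]
The claimed limits are continuous functions of $\xi\in I$; for \eqref{circle} this uses that $\omega_K$ has a continuous positive density on any open interval contained in $K$. It therefore suffices to prove convergence along every sequence $\xi_n\to\xi\in I$. Such a sequence is admissible, so Proposition~\ref{proplocal} gives \eqref{clock} and \eqref{locallaw}.

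Suppose that $\mu$ is regular, so that $\nu_n\to\omega_K$. Let $E\subset I$ be a compact interval with $\xi$ in its interior. This set is good, with $E_0$ a slightly larger compact interval in $I$. Its Green function vanishes on a neighborhood of $\xi$ in $\bbR$, so $\eta(\e)=O(\e^2)$. Proposition~\ref{propscale} gives $n\,d_n(\xi_n)\to1/\omega_K'(\xi)$, and \eqref{circle} follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DR} P.~J. Davis and P.~Rabinowitz, \emph{Some geometrical theorems for abscissas and weights of Gauss type}, J. Math. Anal. Appl. \textbf{2} (1961), 428--437.

\bibitem{ELS} B.~Eichinger, M.~Luki\'c, and B.~Simanek, \emph{An approach to universality using Weyl $m$-functions}, arXiv:2108.01629.

\bibitem{ELW} B.~Eichinger, M.~Luki\'c, and H.~Woracek, \emph{Necessary and sufficient conditions for universality limits}, preprint, 2024.

\bibitem{Garnett} J.~B. Garnett, \emph{Bounded analytic functions}, revised first ed., Springer, New York, 2007.

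\bibitem{Gautschi} W.~Gautschi, \emph{The circle theorem and related theorems for Gauss-type quadrature rules}, Electron. Trans. Numer. Anal. \textbf{25} (2006), 129--137.

\bibitem{KP} A.~Kro\'o and F.~Peherstorfer, \emph{Asymptotic representation of $L_p$-minimal polynomials, $1<p<\infty$}, Constr. Approx. \textbf{25} (2007), 29--39.

\bibitem{MR} C.~A. Micchelli and T.~J. Rivlin, \emph{Tur\'an formulae and highest precision quadrature rules for Chebyshev coefficients}, IBM J. Res. Develop. \textbf{16} (1972), 372--379.

\bibitem{Milovanovic} G.~V. Milovanovi\'c, \emph{Quadratures with multiple nodes, power orthogonality, and moment-preserving spline approximation}, J. Comput. Appl. Math. \textbf{127} (2001), 267--286.

\bibitem{Peherstorfer} F.~Peherstorfer, \emph{Gauss--Tur\'an quadrature formulas: asymptotics of weights}, SIAM J. Numer. Anal. \textbf{47} (2009), 2638--2659.

\bibitem{PZ} A.~Pinkus and Z.~Ziegler, \emph{Interlacing properties of the zeros of the error functions in best $L^p$-approximations}, J. Approx. Theory \textbf{27} (1979), 1--18.

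\bibitem{Ransford} T.~Ransford, \emph{Potential theory in the complex plane}, Cambridge University Press, Cambridge, 1995.

\bibitem{Shi95} Y.~G. Shi, \emph{A solution of Problem 26 of P.~Tur\'an}, Sci. China Ser. A \textbf{38} (1995), 1313--1319.

\bibitem{ShiBook} Y.~G. Shi, \emph{Power orthogonal polynomials}, Nova Science Publishers, New York, 2006.

\bibitem{ST} H.~Stahl and V.~Totik, \emph{General orthogonal polynomials}, Cambridge University Press, Cambridge, 1992.

\bibitem{Turan50} P.~Tur\'an, \emph{On the theory of the mechanical quadrature}, Acta Sci. Math. (Szeged) \textbf{12} (1950), 30--37.

\bibitem{Turan80} P.~Tur\'an, \emph{On some open problems of approximation theory}, J. Approx. Theory \textbf{29} (1980), 23--85.

\end{thebibliography}

\end{document}
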